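# Sample-Optimal Tomography of Mixed States with Variational Quantum Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational tomography describes an unknown quantum state by a circuit that prepares it. We determine how many copies this takes for mixed states of arbitrary rank. Given $m$ candidate states and $O(\varepsilon^{-1}\log m)$ copies of any target, we show that one collective measurement selects a candidate whose expected infidelity is at most a constant times the best available, plus $\varepsilon$. The proof rests on a sharp inequality between conditional mutual information and the error of the pretty good measurement. It follows that $n$-qubit states prepared by $G$ gates with discarded ancillas can be learned to infidelity $\varepsilon$ from $O(G\log(nG/\varepsilon)/\varepsilon)$ copies. For $n\le G\le 2^n/n$ and inverse-polynomial accuracy, we prove that the optimal count is $\Theta(G\log G/\varepsilon)$ in infidelity and $\Theta(G\log G/\varepsilon^2)$ in trace distance. Earlier methods give $\tilde O(\min\{G^2/\varepsilon^2,\,G\sqrt n/\varepsilon^3\})$ in trace distance. Our results bound the number of copies, not the running time.

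## I. Introduction

Quantum state tomography turns copies of an unknown state into a classical description, and its basic cost is the number of copies consumed. Without assumptions, an $n$-qubit state needs about $4^n/\varepsilon^2$ copies to reach trace distance $\varepsilon$ [1]. Liu *et al.* [2] proposed to avoid this cost by fitting a variational quantum circuit (VQC) with polynomially many parameters. Mixed states are represented by discarding half of the qubits.

Their evidence consists of simulations for pure targets, and they prove no bound on the total number of copies. For mixed targets there is also a problem with the objective. The SWAP-test overlap $\operatorname{tr}(\rho\sigma)$ is maximized by a top eigenvector of $\rho$, and in general not by $\rho$. For example, if $\rho=\mathrm{diag}(2/3,1/3)$, then $\sigma=\rho$ scores $5/9$ while $\sigma=|0\rangle\langle0|$ scores $2/3$.

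Rigorous results have since appeared. Zhao *et al.* [3] showed that pure states made by $G$ gates need $\tilde\Theta(G/\varepsilon^2)$ copies in trace distance, and left open the extension beyond constant rank. Efficient learners exist under extra structure, such as shallow depth or small bond dimension [4].

For general mixed states, the available route is to discretize the circuit family into $m$ candidates and apply hypothesis selection, which Bădescu and O'Donnell [5] reduce to shadow tomography. The best shadow-tomography bounds we know give trace distance $\varepsilon$ from $O(\sqrt n\log m/\varepsilon^3)$ copies [6] or $O(\log^2m/\varepsilon^2)$ copies [7,8]. This route reaches the classical rate $\log m/\varepsilon^2$ only when $\varepsilon$ is exponentially small in $n$; see the summary in [8].

Here we obtain the classical rate at every accuracy and in every dimension, and we obtain it for the stronger criterion of infidelity. The target need not belong to the candidate family, and the circuit size need not be known.

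Several ingredients come from earlier work. The classical counterparts of our selection theorem, and the idea of bounding risk by information, are due to Birgé, Barron and Cover, and Yang and Barron [9]. Harrow and Winter [10] combined the pretty good measurement (PGM) with the minimax theorem to identify well-separated states. References [7,8] brought that combination to shadow tomography, and [7] also uses recovery maps. Our chain-rule step resembles those in de Finetti theorems [11], and our use of complex interpolation follows the approach to recoverability in [12]. The new ingredient is Lemma 1, which controls the PGM with no separation between the candidates.

Section II proves the selection theorem, and Sec. III applies it to circuits. Section IV gives the matching lower bound and discusses the resources required. Section V concludes.

## II. Approximating mixed states with a collective measurement

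All Hilbert spaces are finite dimensional, entropies are in nats, and $\|\cdot\|_p$ is the Schatten norm. For states $\rho,\sigma$, define the fidelity, affinity and trace distance by

$$
F=\|\sqrt\rho\sqrt\sigma\|_1^2,\qquad A=\operatorname{tr}\sqrt\rho\sqrt\sigma,\qquad T=\tfrac12\|\rho-\sigma\|_1 .
$$

We call $f=1-\sqrt F$ the infidelity. It is the loss of Ref. [2] with the true fidelity in place of the overlap. The proofs use the Hellinger loss

$$
\ell(\rho,\sigma)=1-A(\rho,\sigma)=\tfrac12\|\sqrt\rho-\sqrt\sigma\|_2^2 ,
$$

whose square root is a metric. Clearly $A\le\sqrt F$. Hölder's inequality with exponents $(4,2,4)$, applied to $\rho^{1/4}(\rho^{1/4}\sigma^{1/4})\sigma^{1/4}$, gives $F\le A$. Together with the Fuchs–van de Graaf inequality $T^2\le1-F$, this yields

$$
f\le\ell\le1-F\le2f,\qquad T^2\le2f. \tag{1}
$$

**Theorem 1.** *Let $\sigma_1,\dots,\sigma_m$ be states, let $w_1,\dots,w_m$ be real numbers with $\sum_je^{-w_j}\le1$, and let $N\ge1$. There is a measurement on $N$ copies, with output $\hat\sigma\in\{\sigma_1,\dots,\sigma_m\}$, such that for every state $\rho$,*

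$$
\mathbb E\,\ell(\rho,\hat\sigma)\le B(\rho):=\min_j\Big\{7\,\ell(\rho,\sigma_j)+\frac{6w_j}{N+1}\Big\}. \tag{2}
$$

In particular, with $w_j=\ln m$, taking $N\ge6\ln m/\varepsilon$ gives expected loss at most $7\min_j\ell(\rho,\sigma_j)+\varepsilon$.

The idea is as follows. Under any prior, the label of the best candidate carries at most $\ln m$ nats. So at some point one more copy reveals little more about the label. We show that at this point the PGM must already be accurate.

We use Lieb's theorem [13]: for every matrix $X$, the map $(a,b)\mapsto\operatorname{tr}X^\dagger\sqrt a\,X\sqrt b$ is jointly concave on positive semidefinite matrices. The map is also homogeneous of degree one, so

$$
\sum_j\operatorname{tr}X^\dagger\sqrt{a_j}\,X\sqrt{b_j}\le\operatorname{tr}X^\dagger\Big(\sum_ja_j\Big)^{1/2}X\Big(\sum_jb_j\Big)^{1/2}. \tag{3}
$$

Consider a state $\sum_j|j\rangle\langle j|_L\otimes\omega_j$, where $L$ is a classical label and each $\omega_j$ is positive definite on $E\otimes Q$. Put

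$$
\tau_j=\operatorname{tr}_Q\omega_j,\qquad\tau=\sum_j\tau_j,\qquad\omega=\sum_j\omega_j .
$$

Operators on $E$ are extended by the identity on $Q$ where needed. The conditional mutual information is

$$
J=I(L:Q|E)=\sum_j\operatorname{tr}\omega_j\big(\ln\omega_j-\ln\tau_j-\ln\omega+\ln\tau\big). \tag{4}
$$

The PGM on $E$ has elements $\tau^{-1/2}\tau_k\tau^{-1/2}$. The label $j$ and the outcome $k$ then have joint distribution

$$
p(j,k)=\operatorname{tr}\big(\tau_j\tau^{-1/2}\tau_k\tau^{-1/2}\big).
$$

**Lemma 1.** *For any states $\sigma_j$ on $Q$,*

$$
\Big(\sum_{j,k}p(j,k)\,\ell(\sigma_j,\sigma_k)\Big)^{1/2}\le\sqrt{1-e^{-J}}+\Big(\sum_j\big\|\sqrt{\omega_j}-\sqrt{\tau_j}\otimes\sqrt{\sigma_j}\big\|_2^2\Big)^{1/2}. \tag{5}
$$

*Proof. Step 1: the left side is a seminorm.* For a tuple $Y=(Y_j)$ of operators on $E\otimes Q$, set $\|Y\|^2=\sum_j\|Y_j\|_2^2$ and

$$
\Lambda Y=\sum_j\tau^{-1/4}\tau_j^{1/4}\,Y_j\,\tau_j^{1/4}\tau^{-1/4}.
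$$

Every operator on $E\otimes Q$ can be written as $H=\tau^{1/4}X\tau^{1/4}$, and then $(\Lambda^\dagger H)_j=\tau_j^{1/4}X\tau_j^{1/4}$. By Eq. (3),

$$
\|\Lambda^\dagger H\|^2=\sum_j\operatorname{tr}X^\dagger\sqrt{\tau_j}\,X\sqrt{\tau_j}\le\operatorname{tr}X^\dagger\sqrt\tau\,X\sqrt\tau=\|H\|_2^2 .
$$

So $\Lambda$ is a contraction, and

$$
[Y]:=\big(\|Y\|^2-\|\Lambda Y\|_2^2\big)^{1/2}=\big\|(1-\Lambda^\dagger\Lambda)^{1/2}Y\big\|
$$

is a seminorm with $[Y]\le\|Y\|$.

Take $Z_j=\sqrt{\tau_j}\otimes\sqrt{\sigma_j}$. Then $\|Z\|=1$ and $\Lambda Z=\sum_j\tau^{-1/4}\tau_j\tau^{-1/4}\otimes\sqrt{\sigma_j}$. Therefore

$$
[Z]^2=1-\sum_{j,k}p(j,k)A(\sigma_j,\sigma_k)=\sum_{j,k}p(j,k)\,\ell(\sigma_j,\sigma_k). \tag{6}
$$

For real $u$, define $Y^u_j=\tau_j^{iu}\sqrt{\omega_j}\,\tau_j^{-iu}$, so that $\|Y^u\|=1$. Since $Z_j$ commutes with $\tau_j$, we have $\|Y^u-Z\|=\|Y^0-Z\|$. The triangle inequality gives $[Z]\le[Y^u]+\|Y^0-Z\|$ for every $u$. Hence

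$$
[Z]\le\sqrt{1-\lambda}+\|Y^0-Z\|,\qquad\lambda:=\sup_u\|\Lambda Y^u\|_2^2\in(0,1]. \tag{7}
$$

*Step 2: $\lambda\ge e^{-J}$.* Define

$$
g(z)=\sum_j\operatorname{tr}\big(\tau^{-z/2}\,\tau_j^{z/2}\,\omega_j^{1-z/2}\,\omega^{z/2}\big).
$$

This is a finite linear combination of exponentials $e^{az}$ with real $a$. It is therefore entire, and bounded on the strip $0\le\operatorname{Re}z\le1/2$. We have $g(0)=1$, and Eq. (4) gives $g'(0)=-J/2$.

Write $g(z)=\operatorname{tr}U(z)V(z)$, where $U$ is a block row and $V$ is a block column with blocks

$$
U_j(z)=\tau^{-z/2}\tau_j^{z/2}\omega_j^{(1-z)/2},\qquad V_j(z)=\omega_j^{1/2}\omega^{z/2}.
$$

Note that $V^\dagger V=\omega^{1+\operatorname{Re}z}$.

On the line $\operatorname{Re}z=0$, imaginary powers are unitary. Thus $\|U\|_2=\|V\|_2=1$, and $|g|\le1$.

On the line $z=1/2+2iu$, we have $\|V\|_{4/3}^{4/3}=\operatorname{tr}\omega=1$ and

$$
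UU^\dagger=\tau^{-iu}\,(\Lambda Y^u)\,\tau^{iu}.
$$

So $\|U\|_4^4=\|\Lambda Y^u\|_2^2\le\lambda$, and Hölder's inequality gives $|g|\le\lambda^{1/4}$.

Hadamard's three-lines theorem now gives $\operatorname{Re}g(x)\le|g(x)|\le\lambda^{x/2}$ for $0\le x\le1/2$. Both sides equal 1 at $x=0$. Comparing right derivatives there gives $-J/2\le\frac12\ln\lambda$.

Inserting $\lambda\ge e^{-J}$ into Eq. (7) and using Eq. (6) proves the lemma. $\square$

In the product case $\omega_j=\tau_j\otimes\sigma_j$, the lemma reads

$$
\sum_{j,k}p(j,k)\,A(\sigma_j,\sigma_k)\ge e^{-I(L:Q|E)}. \tag{8}
$$

For trivial $E$, this is the known fact that the Holevo information is at least the cutoff rate.

Equation (8) is sharp. It extends to singular ensembles by continuity, since $p(j,k)$ is the squared 2-norm of block $(j,k)$ of the square root of the block matrix $(\sqrt{\tau_j}\sqrt{\tau_k})_{j,k}$. Now draw a pure state in dimension $D$ from a projective $(N+1)$-design, with $N$ copies in $E$ and one in $Q$. Then $\tau$ and $\omega$ are maximally mixed on the symmetric subspaces, and both sides of Eq. (8) equal $(N+1)/(N+D)$.

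*Proof of Theorem 1. Step 1: a known prior.* Suppose the target is $\rho_x$ with probability $\mu_x>0$, for finitely many full-rank states $\rho_x$. Let $j(x)$ attain the minimum defining $B(\rho_x)$, and set

$$
\alpha=\sum_x\mu_x\,\ell(\rho_x,\sigma_{j(x)}),\qquad\beta=\frac1{N+1}\sum_x\mu_xw_{j(x)} .
$$

Let $L$ hold $j(x)$, and let $Q_1,\dots,Q_{N+1}$ hold copies of $\rho_x$. The last copy appears only in the analysis. Because $L$ is classical, the chain rule gives

$$
\sum_{t=0}^NI(L:Q_{t+1}|Q_1\cdots Q_t)=I(L:Q_1\cdots Q_{N+1})\le H(L)\le(N+1)\beta .
$$

The last step is Gibbs' inequality with $\sum_je^{-w_j}\le1$. So some $t\in\{0,\dots,N\}$ has $I(L:Q_{t+1}|Q_1\cdots Q_t)\le\beta$.

Take $E=Q_1\cdots Q_t$ and $Q=Q_{t+1}$, and omit unused labels. The operators

$$
\omega_j=\sum_{x:\,j(x)=j}\mu_x\,\rho_x^{\otimes t}\otimes\rho_x
$$

are positive definite. Apply Eq. (3) with $X=1$ to this sum and to $\tau_j\otimes\sigma_j=\sum_{x:\,j(x)=j}\mu_x\,\rho_x^{\otimes t}\otimes\sigma_j$. This gives

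$$
\sum_j\big\|\sqrt{\omega_j}-\sqrt{\tau_j\otimes\sigma_j}\big\|_2^2=2-2\sum_j\operatorname{tr}\sqrt{\omega_j}\sqrt{\tau_j\otimes\sigma_j}\le2-2\sum_x\mu_xA(\rho_x,\sigma_{j(x)})=2\alpha .
$$

Measure the first $t$ copies with the PGM, and output $\sigma_k$ on outcome $k$. The pair $(j(x),k)$ has distribution $p$. By Minkowski's inequality, Lemma 1 and $1-e^{-J}\le J\le\beta$,

$$
\sqrt{\mathbb E\,\ell(\rho_x,\sigma_k)}\le\sqrt\alpha+\sqrt{\mathbb E\,\ell(\sigma_{j(x)},\sigma_k)}\le(1+\sqrt2)\sqrt\alpha+\sqrt\beta .
$$

Since $(1+\sqrt2)^2/7+1/6=(25+12\sqrt2)/42<1$, the Cauchy–Schwarz inequality yields

$$
\mathbb E\,\ell(\rho_x,\sigma_k)\le7\alpha+6\beta=\sum_x\mu_xB(\rho_x). \tag{9}
$$

*Step 2: removing the prior.* The $m$-outcome measurements $M=(M_k)$ on $N$ copies form a compact convex set. Define

$$
\Delta(M,\rho)=\sum_k\operatorname{tr}(M_k\rho^{\otimes N})\,\ell(\rho,\sigma_k)-B(\rho).
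$$

This is affine in $M$ and continuous in both arguments. For any finite set of full-rank states, the minimax theorem and Eq. (9) give

$$
\min_M\max_x\Delta(M,\rho_x)=\max_\mu\min_M\sum_x\mu_x\Delta(M,\rho_x)\le0 .
$$

Hence the closed sets $\{M:\Delta(M,\rho)\le0\}$, indexed by full-rank $\rho$, have the finite intersection property. By compactness, one measurement lies in all of them. Full-rank states are dense, so it satisfies Eq. (2) for every $\rho$. $\square$

A standard median argument gives high confidence. Repeat the measurement $\lceil8\ln(1/\delta)\rceil$ times, and measure distances with $\sqrt\ell$. By the Markov and Hoeffding inequalities, with probability at least $1-\delta$ more than half of the outputs lie within $2\sqrt{B(\rho)}$ of $\rho$.

Return the output at the center of the smallest ball that contains more than half of the outputs. On the event above, this ball has radius at most $4\sqrt{B(\rho)}$ and contains an output within $2\sqrt{B(\rho)}$ of $\rho$. The returned state therefore has $\ell\le36B(\rho)$.

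## III. State reconstruction with variational circuits

We now take the candidates to be outputs of discretized circuits, so that the measurement outcome is itself a circuit description.

Let $\sigma,\sigma'$ be reduced states of unit vectors $\psi,\psi'$. Equation (1) and monotonicity of the fidelity give $\ell(\sigma,\sigma')\le1-|\langle\psi|\psi'\rangle|^2\le\|\psi-\psi'\|^2$. The triangle inequality and $(a+b)^2\le\frac87a^2+8b^2$ then give

$$
7\,\ell(\rho,\sigma')\le8\,\ell(\rho,\sigma)+56\,\|\psi-\psi'\|^2. \tag{10}
$$

Consider a VQC with any fixed gates and $P\ge1$ tunable Pauli rotations $e^{-i\theta_aW_a/2}$, acting on $|0\cdots0\rangle$. Let $\sigma_\theta$ be its reduced state on $n$ output qubits. The depth-$d$ circuit of Ref. [2] has $P=2n(d+1)$.

**Theorem 2.** *There is a measurement on $N$ copies that outputs angles $\hat\theta$ such that, for every $n$-qubit state $\rho$,*

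$$
\mathbb E\,\ell(\rho,\sigma_{\hat\theta})\le8\min_\theta\ell(\rho,\sigma_\theta)+\frac{P\,\big[63+3\ln(P(N+1))\big]}{N+1}. \tag{11}
$$

*Proof.* The state $\sigma_\theta$ is $2\pi$-periodic in each angle. Restrict each angle to multiples of $2\pi/r$, where

$$
r=\Big\lceil\tfrac\pi2\sqrt{P(N+1)}\Big\rceil\le3\sqrt{P(N+1)} .
$$

Rounding an angle changes its gate by at most $\pi/(2r)$ in operator norm. Rounding all angles therefore gives $\|\psi-\psi'\|^2\le(P\pi/2r)^2\le P/(N+1)$. Apply Theorem 1 to the $r^P$ grid points with $w_j=P\ln r$. Equation (10) and $56+6\ln3<63$ finish the proof. $\square$

By Eq. (1), the circuit of Ref. [2] can thus be fitted to any target, with expected infidelity at most $16\min_\theta f(\rho,\sigma_\theta)+\varepsilon$, from a total of

$$
N=O\Big(\frac{nd}{\varepsilon}\log\frac{nd}{\varepsilon}\Big)
$$

copies. No assumption is made on the rank, spectrum or entanglement of the target.

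The layout and size of the circuit can also be left free. Let $\mathcal S_G$ be the set of $n$-qubit states obtained by applying at most $G$ two-qubit unitaries to $|0\cdots0\rangle$ and discarding ancillas. Gates may act on any pairs, and any number of ancillas is allowed.

**Theorem 3.** *There is a universal constant $C$ with the following property. For all $n,N\ge1$, one measurement on $N$ copies outputs a circuit whose state $\hat\sigma$ satisfies, for every $\rho$ and every $G\ge1$,*

$$
\mathbb E\,\ell(\rho,\hat\sigma)\le8\inf_{\sigma\in\mathcal S_G}\ell(\rho,\sigma)+C\,\frac{G\ln\big(nG(N+1)\big)}{N+1}. \tag{12}
$$

*If $G$ is fixed in advance, Eq. (12) can be achieved for that $G$ with $\hat\sigma\in\mathcal S_G$.*

*Proof.* Pad each circuit to exactly $G$ gates. It touches at most $2G$ ancillas, so we may assume it acts on $n+2G$ qubits.

Put $\eta=(G(N+1))^{-1/2}$. In operator norm, the group $\mathrm U(4)$ lies in the unit ball of a 32-dimensional real space. By the usual volume bound, it contains an $\eta$-net of size at most $(1+2/\eta)^{32}$. The number $m_G$ of $G$-gate circuits built from this net satisfies

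$$
m_G\le\big[(n+2G)^2(1+2/\eta)^{32}\big]^G .
$$

Replacing each gate by a nearest net element gives $\|\psi-\psi'\|^2\le G^2\eta^2=G/(N+1)$.

List these circuits for $G=1,\dots,N+1$, and give those of size $G$ the weight $w=G+\ln m_G$. Then $\sum e^{-w}\le\sum_{G\ge1}e^{-G}<1$, and $w=O(G\ln(nG(N+1)))$. Theorem 1 and Eq. (10) prove Eq. (12) for $G\le N+1$. For larger $G$ the bound is trivial, since $\ell\le1$. For the last claim, list only the circuits of the given size. $\square$

These results differ from what follows from Refs. [3,5–8] in three ways.

i) For $\rho\in\mathcal S_G$, Eq. (1) gives trace distance $\varepsilon$ from $O(G\log(nG/\varepsilon)/\varepsilon^2)$ copies. Up to logarithms, this saves a factor $G$ over [7,8] and a factor $\sqrt n/\varepsilon$ over [6]. It extends the pure-state scaling of [3] to every rank.

ii) Infidelity $\varepsilon$ costs only $\tilde O(G/\varepsilon)$ copies. The reduction to shadow tomography controls trace distance. Combined with $f\le T$, it would give a $1/\varepsilon^2$ dependence even if shadow tomography were solved optimally.

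iii) One measurement serves all circuit sizes and all targets. It balances approximation error against circuit size without being told either.

## IV. Lower bound and performance analysis

We now show that Theorem 3 is optimal, including its logarithm of $G$. We use Lupanov's theorem [14]: every Boolean function of $\nu$ bits has a circuit of $O(2^\nu/\nu)$ AND, OR and NOT gates of fan-in at most two. The rest is Assouad's standard hypercube argument.

**Theorem 4.** *There are universal constants $c,G_0>0$ such that the following holds whenever $G_0\le G\le2^n/n$. For every measurement on $N$ copies that outputs a state $\hat\sigma$, some $\rho\in\mathcal S_G$ has*

$$
\mathbb E\,T(\rho,\hat\sigma)\ge c\min\Big\{1,\sqrt{\frac{G\ln G}N}\Big\},\qquad\mathbb E\,f(\rho,\hat\sigma)\ge\frac{c^2}2\min\Big\{1,\frac{G\ln G}N\Big\}.
$$

*Proof.* For $1\le\nu\le n-1$, put $K=2^\nu$ and $s=\min\{1,\sqrt{K/(8N)}\}$. For each $h:\{0,1\}^\nu\to\{0,1\}$, let $\rho_h$ be the diagonal state whose first $\nu+1$ qubits have distribution

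$$
p_h(x,b)=\frac{1+(-1)^{b+h(x)}s}{2K},
$$

and whose other qubits are in $|0\rangle$.

To prepare $\rho_h$, entangle each bit of $x$ with an ancilla in a Bell pair. Compute $h(x)$ into the qubit $b$, using one fresh ancilla and $O(1)$ two-qubit gates per Boolean gate. Then flip $b$ controlled on an ancilla in the state $\sqrt{(1+s)/2}\,|0\rangle+\sqrt{(1-s)/2}\,|1\rangle$, and discard all ancillas. This takes at most $c_02^\nu/\nu$ gates, for a universal constant $c_0$.

Choose the largest $\nu\le n-1$ with $c_02^\nu/\nu\le G$. It exists if $G_0$ is large enough. If $\nu=n-1$, then $K\ge nG/2\ge(G\log_2G)/2$. Otherwise, maximality gives $K>G(\nu+1)/(2c_0)$ and $\nu+1>\log_2(G/c_0)$. In both cases $K=\Omega(G\ln G)$, and every $\rho_h$ lies in $\mathcal S_G$.

Given $\hat\sigma$, let $q$ be the computational-basis distribution of its first $\nu+1$ qubits. Let $\hat h(x)$ be a value of $b$ that maximizes $q(x,b)$. If $\hat h(x)\ne h(x)$, then $\sum_b|q(x,b)-p_h(x,b)|\ge s/K$. Hence

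$$
T(\rho_h,\hat\sigma)\ge\frac s{2K}\,\big|\{x:\hat h(x)\ne h(x)\}\big|. \tag{13}
$$

If $h$ and $h'$ differ at a single input, then

$$
\sqrt{F(\rho_h,\rho_{h'})}=1-\frac{1-\sqrt{1-s^2}}K\ge1-\frac{s^2}K .
$$

It follows that

$$
T(\rho_h^{\otimes N},\rho_{h'}^{\otimes N})^2\le1-(1-s^2/K)^{2N}\le\frac{2Ns^2}K\le\frac14 .
$$

So every test between these two equally likely states errs with probability at least $1/4$. For uniformly random $h$, each bit $\hat h(x)$ is therefore wrong with probability at least $1/4$.

Averaging Eq. (13) over $h$ gives $\mathbb E\,T\ge s/8$, so some $h$ satisfies the first bound. The second follows from $\mathbb E f\ge\frac12\mathbb E\,T^2\ge\frac12(\mathbb E\,T)^2$. $\square$

Theorems 3 and 4 together determine the copy complexity. Fix $a>0$ and a small enough constant $\varepsilon_0$. For $\max\{n,G_0\}\le G\le2^n/n$ and $G^{-a}\le\varepsilon\le\varepsilon_0$, the number of copies needed to learn $\mathcal S_G$ with expected error $\varepsilon$ is

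$$
\Theta\Big(\frac{G\log G}{\varepsilon}\Big)\ \text{in infidelity},\qquad\Theta\Big(\frac{G\log G}{\varepsilon^2}\Big)\ \text{in trace distance}.
$$

The implied constants depend only on $a$.

Our measurement acts jointly on many copies. It comes from a minimax argument, and we give no efficient implementation. Known results limit how far either drawback can be removed.

First, Chen, Cotler, Huang and Li [15] showed that adaptive single-copy measurements need $\Omega(2^n)$ copies to distinguish $I/2^n$ from $(I\pm W/2)/2^n$, where $W$ is an unknown nonidentity Pauli string. These states lie in $\mathcal S_{O(n)}$. Thus no scheme that measures one copy of the target at a time, including SWAP-test training, can learn all of $\mathcal S_{O(n)}$ from polynomially many copies.

Second, if RingLWE has no subexponential-time quantum algorithm, then learning even pure states with $\tilde O(G)$ gates takes time $\exp(\Omega(\min\{G,n\}))$ [3].

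## V. Conclusion

We have shown that a mixed state can be fitted by one of $m$ candidates, within a constant factor of the best infidelity plus $\varepsilon$, from $O(\log m/\varepsilon)$ copies in any dimension. This gives variational tomography of mixed states a copy bound that is nearly linear in the number of parameters. For general circuits at inverse-polynomial accuracy, the bound is optimal up to a constant. The hard instances are diagonal, so in this regime noncommutativity costs at most a constant factor in copies.

Two questions remain open. For targets outside the model, our guarantee is relative to the best infidelity; we have not obtained the trace-distance guarantee $3\min_jT(\rho,\sigma_j)+\varepsilon$ of [5] at the optimal rate. Also, failure probability $\delta$ multiplies our copy count by $\log(1/\delta)$, whereas classically this term is only added to $\log m$.

## References

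[1] J. Haah, A. W. Harrow, Z. Ji, X. Wu and N. Yu, IEEE Trans. Inf. Theory **63**, 5628 (2017); R. O'Donnell and J. Wright, *Efficient quantum tomography*, STOC 2016.

[2] Y. Liu *et al.*, *Variational quantum circuits for quantum state tomography*, arXiv:1912.07286.

[3] H. Zhao, L. Lewis, I. Kannan, Y. Quek, H.-Y. Huang and M. C. Caro, *Learning quantum states and unitaries of bounded gate complexity*, arXiv:2310.19882.

[4] Z. Landau and Y. Liu, *Learning quantum states prepared by shallow circuits in polynomial time*, STOC 2025; F. Hu *et al.*, arXiv:2604.01197; C. Cedillo Vayson de Pradenne and J. Cotler, arXiv:2609.30148.

[5] C. Bădescu and R. O'Donnell, *Improved quantum data analysis*, STOC 2021.

[6] S. Chen, R. O'Donnell, A. Pelecanos and J. Wright, *Online shadow tomography matching the classical bounds*, arXiv:2607.29686.

[7] F. G. Jeronimo, Q. Huang and L. Liu, *Dimension-free polylogarithmic quantum shadow tomography*, arXiv:2608.06345.

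[8] S. Grewal, A. Pelecanos, J. Spilecki, E. Tang and J. Wright, *Pretty good shadow tomography*, arXiv:2610.06781.

[9] L. Birgé, Z. Wahrsch. Verw. Gebiete **65**, 181 (1983); A. R. Barron and T. M. Cover, IEEE Trans. Inf. Theory **37**, 1034 (1991); Y. Yang and A. Barron, Ann. Statist. **27**, 1564 (1999).

[10] A. W. Harrow and A. Winter, *How many copies are needed for state discrimination?*, IEEE Trans. Inf. Theory **58**, 1 (2012).

[11] F. G. S. L. Brandão and A. W. Harrow, *Quantum de Finetti theorems under local measurements with applications*, arXiv:1210.6367.

[12] M. M. Wilde, Proc. R. Soc. A **471**, 20150338 (2015); M. Junge, R. Renner, D. Sutter, M. M. Wilde and A. Winter, Ann. Henri Poincaré **19**, 2955 (2018).

[13] E. H. Lieb, Adv. Math. **11**, 267 (1973).

[14] O. B. Lupanov, *On a method of circuit synthesis*, Izv. VUZ Radiofizika **1**, 120 (1958).

[15] S. Chen, J. Cotler, H.-Y. Huang and J. Li, *Exponential separations between learning with and without quantum memory*, FOCS 2021.
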